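# Infinite-dimensional analytic balls in every fiber of the spectrum of $H^\infty(B_X)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aron, Dimant, Lassalle and Maestre found $2^{\mathfrak c}$ analytic discs, lying in different Gleason parts, in the fiber over $0$ of the spectrum of $H^\infty(B_X)$. We show that for every infinite-dimensional $X$, every fiber over the closed bidual ball contains $2^{\mathfrak c}$ analytic copies of the ball of $\ell_2(\mathfrak c)$, with distortion at most $2$ and in different parts. This answers a 1992 question of Cole, Gamelin and Johnson. If $X$ has no finite cotype, or is separable with a generic norm, we obtain isometric copies of the ball of $\ell_\infty(\mathfrak c)$. We also determine the Gleason part of the origin for $H^\infty(B_{c_0})$.

## 1. Introduction

Throughout, $X$ is an infinite-dimensional complex Banach space, $B_X$ is its open unit ball, and $\Omega=B_{X^{**}}$. Let $H^\infty=H^\infty(B_X)$, let $\mathcal M$ be its spectrum, and let $A_u\subset H^\infty$ be the subalgebra of uniformly continuous functions. The continuous polynomials are dense in $A_u$.

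We identify each $f\in H^\infty$ with its canonical extension to $\Omega$. This extension is an isometric algebra homomorphism [DG], and it preserves uniform continuity. Evaluation at $x$ is denoted by $\delta_x$.

For $z\in\overline\Omega$, and for a character $\psi$ of $A_u$, put
$$\mathcal M_z=\{\varphi\in\mathcal M:\varphi|_{X^*}=z\},\qquad \mathcal M^\psi=\{\varphi\in\mathcal M:\varphi|_{A_u}=\psi\}.$$
Thus $\mathcal M_z$ is the usual fiber, and $\mathcal M^{\delta_z}\subset\mathcal M_z$.

Let
$$\rho(\varphi,\varphi')=\sup\{|\varphi(f)|:\|f\|\le1,\ \varphi'(f)=0\},\qquad d=\operatorname{artanh}\rho .$$
Equivalently, $d(\varphi,\varphi')=\sup_{\|f\|<1}d_{\mathbb D}(\varphi(f),\varphi'(f))$, where $d_{\mathbb D}$ is the Poincaré distance. The Gleason parts are the classes of points at finite distance from each other. The Gleason metric is $\|\varphi-\varphi'\|=2\tanh(d(\varphi,\varphi')/2)$.

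For a Banach space $Y$, let $d_Y$ be the distance that $H^\infty(B_Y)$ induces in this way on $B_Y$. A map $\Phi:B_Y\to\mathcal M$ is *analytic* if $w\mapsto\Phi(w)(f)$ is holomorphic for every $f\in H^\infty$.

### Previously known results

* Cole, Gamelin and Johnson [CGJ] embedded $(\beta\mathbb N\setminus\mathbb N)\times\mathbb D$ analytically in $\mathcal M_0$ for every $X$. For superreflexive $X$, they embedded the ball of a nonseparable Hilbert space in $\mathcal M_0$, uniformly bicontinuously. They end their paper by asking whether there is *always* infinite-dimensional analytic structure in $\mathcal M_0$ or, better, in $\mathcal M^{\delta_0}$. They also ask whether $B_{\ell_\infty}$ embeds analytically and uniformly bicontinuously in $\mathcal M_0$ when $X=\ell_2$.
* Aron, Dimant, Lassalle and Maestre [ADLM, Theorem 3.7] proved that the discs of [CGJ] lie in pairwise different Gleason parts, none of which is the part of $\delta_0$. For $X=c_0$ they obtained the same in every fiber over the open ball [ADLM, Corollary 3.12].
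* Dimant and Singer [DS] proved the strongest result known for $c_0$: every fiber over $\overline B_{\ell_\infty}$ contains $2^{\mathfrak c}$ analytic Gleason-isometric copies of $B_{\ell_\infty}$, in different parts. One such copy was obtained independently in [CFGJM], which also injects $B_{\ell_\infty}$ into interior fibers for certain other spaces.
* For $X=\ell_p$, $1\le p<\infty$, every interior fiber meets $2^{\mathfrak c}$ parts, already for the algebra $A_u$. This is due to Carando, Dimant and Rodríguez [CDR], extending [DLM].

To my knowledge, [ADLM, Theorem 3.7] has remained the best result of this kind for arbitrary $X$, and the questions of [CGJ] have remained open.

### New results

**Definition.** Let $0<\kappa\le1$. A *$\kappa$-family of $Y$-balls* in a set $S\subset\mathcal M$ is a continuous map $\Psi:\beta\mathbb N\times B_Y\to S$ with the following properties.

1. Each $\Psi(\theta,\cdot)$ is analytic, and
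$$\kappa\, d_Y(a,b)\le d(\Psi(\theta,a),\Psi(\theta,b))\le d_Y(a,b)\qquad(a,b\in B_Y).$$
2. The $2^{\mathfrak c}$ sets $\Psi(\theta,B_Y)$ lie in pairwise different Gleason parts, none of which is the part of $\delta_0$.

By concavity of $\tanh$, the same inequalities hold for the Gleason metrics. In particular, $\kappa=1$ gives Gleason isometries.

Call a character $\psi$ of $A_u$ *accessible* if it lies in the closure of $\{\delta_x:x\in Z\}$ for some countable $Z\subset\Omega$. Every $\delta_z$ with $z\in\overline\Omega$ is accessible, since it is the limit of $\delta_{(1-1/j)z}$.

**Theorem A.** *For every infinite-dimensional $X$ and every accessible $\psi$, the set $\mathcal M^\psi$ contains a $\frac12$-family of $\ell_2(\mathfrak c)$-balls. In particular, so does every fiber $\mathcal M_z$ with $z\in\overline B_{X^{**}}$.*

This extends [ADLM, Theorem 3.7] from discs to nonseparable balls, and from one fiber to all fibers. It removes superreflexivity from the theorem of [CGJ]. Taking $\psi=\delta_0$, it answers their first question in its stronger form.

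**Theorem B.** *The set $\mathcal M^\psi$ contains a $1$-family of $\ell_\infty(\mathfrak c)$-balls, for every accessible $\psi$, in each of the following cases:*

*(i) $X$ has no finite cotype;*

*(ii) $X$ is separable, and its norm belongs to a certain dense $G_\delta$ subset of the space of all equivalent norms on $X$.*

Part (i) extends the theorem of [DS] from $c_0$ to every space without finite cotype, under every equivalent norm. It is stronger even for $c_0$, because $\ell_\infty$ is replaced by $\ell_\infty(\mathfrak c)$. For separable $X$, neither the index cardinal $\mathfrak c$ nor the number $2^{\mathfrak c}$ of parts can be increased (Section 8).

By part (ii), the second question of [CGJ] has a positive answer after an arbitrarily small renorming of $\ell_2$. I do not settle it for the Euclidean norm itself.

The last theorem carries [ADLM, Corollary 2.6(i)] from $A_u(B_{c_0})$ to $H^\infty(B_{c_0})$.

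**Theorem C.** *For $X=c_0$, the Gleason part of $\delta_0$ in $\mathcal M$ is exactly $\{\delta_z:z\in B_{\ell_\infty}\}$.*

The proofs of Theorems A and B place small finite-dimensional balls near the unit sphere, glue functions defined for the different balls without loss of norm, and pass to ultrafilter limits. The use of such limits and of Dvoretzky's theorem in this subject comes from [CGJ]. The gluing lemma replaces the Blaschke products of [CGJ, ADLM, DS] and the upper $p$-estimates that required superreflexivity in [CGJ].

## 2. A gluing lemma

We use the standard formulas
$$d_{\ell_\infty(\Gamma)}(a,b)=\sup_\gamma d_{\mathbb D}(a_\gamma,b_\gamma),\qquad \cosh^2 d_{\ell_2(\Gamma)}(a,b)=\frac{|1-\langle a,b\rangle|^2}{(1-\|a\|^2)(1-\|b\|^2)}. \tag{1}$$
We also use that the closed unit ball of $H^\infty(B_Y)$ is closed under pointwise limits of nets.

Let $\Pi$ be the right half-plane. Its Poincaré distance satisfies $\tanh d_\Pi(\alpha,\beta)=|\alpha-\beta|/|\alpha+\bar\beta|$. The involution $\omega(\zeta)=(1-\zeta)/(1+\zeta)$ exchanges $\Pi$ and $\mathbb D$, and is $2$-Lipschitz on $\Pi$.

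Let $\mathcal H$ be the set of functions $h=c-\ell$, with $c\in\mathbb C$ and $\ell\in X^*$, that have positive real part on $\Omega$. For such $h$ we have $\operatorname{Re}c\ge\|\ell\|$. If $h$ takes the value $1$ somewhere in $\Omega$, then $\operatorname{Re}c\ge\frac12$, and therefore
$$|h|\ge(1-r)/2\quad\text{on } r\Omega\qquad(0<r<1). \tag{2}$$

If a bounded sequence of canonical extensions converges uniformly on every $r\Omega$, $r<1$, then its limit is a canonical extension [ACG, Lemma 10.3]. Approximating by polynomials in $\ell$, we see that $F\circ h$ is a canonical extension whenever $F\in H^\infty(\Pi)$ and $h\in\mathcal H$. Hence
$$d(\delta_x,\delta_y)\ge d_\Pi(h(x),h(y))\qquad(x,y\in\Omega,\ h\in\mathcal H). \tag{3}$$

For $k\ge1$ put $\varepsilon_k=2^{-k}$. Define $\alpha_k\in(0,1)$ by $\cos(\pi\alpha_k/2)=1-\varepsilon_k$, and put $\eta_k=\varepsilon_k^{2/\alpha_k}$.

Call a sequence of sets $K_k\subset\Omega$ *thin* if there are $h_k\in\mathcal H$ and $m_k>0$ such that
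$$|h_k|\le\eta_km_k\ \text{ on }K_k,\qquad |h_k|\ge m_k\ \text{ on }L_k:=(1-\varepsilon_k)\Omega\cup K_1\cup\dots\cup K_{k-1}. \tag{4}$$

**Lemma 1.** *Let $(K_k)$ be thin, and let $g_k\in H^\infty$ with $\|g_k\|\le1$. Then there is $G\in H^\infty$ with $\|G\|\le1$ and $|G-g_k|\le8\varepsilon_k$ on $K_k$ for every $k$.*

*Proof.* We use a telescoping product, a device familiar from interpolation in the disc. Put
$$\tau_k=\varepsilon_k(m_k/h_k)^{\alpha_k},\qquad f_k=\frac{(1-\varepsilon_k)\tau_k}{1+\tau_k},\qquad q_k=\frac{1-\varepsilon_k}{1+\tau_k}.$$
Since $|\arg\tau_k|<\pi\alpha_k/2$, we have
$$|1+\tau_k|\ge(1-\varepsilon_k)(1+|\tau_k|),\qquad |1+\tau_k|\ge\max(1,|\tau_k|).$$
The first inequality gives $|f_k|+|q_k|\le1$ on $\Omega$. The second, together with (4), gives the following.

* On $L_k$ we have $|\tau_k|\le\varepsilon_k$, so $|f_k|\le\varepsilon_k$ and $|1-q_k|\le2\varepsilon_k$.
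* On $K_k$ we have $|\tau_k|\ge1/\varepsilon_k$, so $|1-f_k|\le2\varepsilon_k$.

Set $Q_k=\prod_{j>k}q_j$, $u_k=f_kQ_k$ and $G=\sum_k u_kg_k$. The products and the series converge uniformly on every $r\Omega$. Moreover,
$$|u_k|\le(1-|q_k|)|Q_k|=|Q_k|-|Q_{k-1}|,$$
so $\sum_k|u_k|\le1$. Thus $G$ is a canonical extension and $\|G\|\le1$.

Since $K_k\subset L_j$ for $j>k$, on $K_k$ we have $|1-u_k|\le\sum_{j\ge k}2\varepsilon_j=4\varepsilon_k$. Therefore, on $K_k$,
$$|G-g_k|\le|1-u_k|+\sum_{j\ne k}|u_j|\le2|1-u_k|\le8\varepsilon_k.\qquad\square$$

## 3. From finite-dimensional charts to balls

Fix $p\in\{2,\infty\}$. Let $D_n$ be the open unit ball of $\ell_p(\{0,1\}^n)$, and let $s_n=n/(n+1)$.

An *$n$-chart* is a holomorphic map $\phi:D_n\to\Omega$ whose image has diameter less than $1/n$ and lies in $r\Omega$ for some $r<1$, and which satisfies the following condition.

* If $p=2$: for all $a,b\in D_n$,
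$$d(\delta_{\phi(a)},\delta_{\phi(b)})\ge\tfrac12 d_{\ell_2}(s_na,s_nb)-\tfrac1n .$$
* If $p=\infty$: for every $\sigma\in\{0,1\}^n$ there is $g_\sigma\in H^\infty$ with $\|g_\sigma\|\le1$ and
$$\sup_{w\in D_n}|g_\sigma(\phi(w))-s_nw_\sigma|<\tfrac1n .$$

**Proposition 2.** *Let $\phi_k$ be $n_k$-charts, with $n_k\to\infty$, whose images form a thin sequence. Let $J_1,J_2,\dots$ be disjoint infinite subsets of $\mathbb N$. Suppose that $\psi$ is a cluster point, in the spectrum of $A_u$, of each sequence $(\delta_{\phi_k(0)})_{k\in J_i}$. Then $\mathcal M^\psi$ contains a $\kappa$-family of $\ell_p(\mathfrak c)$-balls, where $\kappa=\frac12$ if $p=2$ and $\kappa=1$ if $p=\infty$.*

*Proof.* Choose free ultrafilters $\mathcal U_i\ni J_i$ along which $\delta_{\phi_k(0)}\to\psi$ on $A_u$. Put $\Gamma=\{0,1\}^{\mathbb N}$ and $Y=\ell_p(\Gamma)$. Let $\mathcal W$ be an ultrafilter on the set of finite subsets of $\Gamma$ that contains $\{S:S\supset S_0\}$ for every finite $S_0$.

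Write $\gamma|n$ for the first $n$ digits of $\gamma\in\Gamma$. For finite $S\subset\Gamma$, define
$$R_{S,k}w=\sum_{\gamma\in S}w_\gamma e_{\gamma|n_k}$$
if $\gamma\mapsto\gamma|n_k$ is injective on $S$, and put $R_{S,k}=0$ otherwise. These are linear contractions from $Y$ to $\ell_p(\{0,1\}^{n_k})$. For fixed $S$, the first alternative holds for all large $k$. Using compactness of $\mathcal M$, define
$$\Psi(\theta,w)=\lim_{i\to\theta}\ \lim_{S\to\mathcal W}\ \lim_{k\to\mathcal U_i}\ \delta_{\phi_k(R_{S,k}w)}\qquad(\theta\in\beta\mathbb N,\ w\in B_Y).$$

*Range, analyticity and upper bound.* Functions in $A_u$ are uniformly continuous on $\Omega$, and the diameters of the charts tend to $0$. So the innermost limit restricts to $\psi$ on $A_u$, and $\Psi$ takes values in $\mathcal M^\psi$.

For $f\in H^\infty$, the function $w\mapsto\Psi(\theta,w)(f)$ is an iterated pointwise limit of holomorphic functions bounded by $\|f\|$. It is therefore holomorphic and bounded by $\|f\|$. This gives analyticity and the upper estimate. The map $\Psi$ is continuous in $\theta$ and equicontinuous in $w$, hence jointly continuous.

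*Lower bound for $p=\infty$.* Fix $\gamma\in\Gamma$. Apply Lemma 1, taking as the $k$-th function the function $g_{\gamma|n_k}$ attached to $\phi_k$. If $\gamma\in S$ and $k$ is large, the coordinate $\gamma|n_k$ of $R_{S,k}w$ equals $w_\gamma$. So the resulting $G_\gamma$ satisfies
$$\|G_\gamma\|\le1,\qquad\Psi(\theta,w)(G_\gamma)=w_\gamma .$$
The lower estimate follows from (1).

*Lower bound for $p=2$.* By density and the upper estimate, it suffices to treat distinct $a,b$ supported in a finite set $S_0$. Put $x_k=\phi_k(R_{S_0,k}a)$ and $y_k=\phi_k(R_{S_0,k}b)$. For large $k$, the map $R_{S_0,k}$ is isometric on $\ell_2(S_0)$, so
$$\liminf_k d(\delta_{x_k},\delta_{y_k})\ge\tfrac12d_Y(a,b).$$
Fix $0<t<\tanh(\frac12d_Y(a,b))$. For large $k$ there is $g_k$ with $\|g_k\|\le1$, $g_k(x_k)=0$ and $g_k(y_k)=t$. Lemma 1 gives $G$ with $\|G\|\le1$, $G(x_k)\to0$ and $G(y_k)\to t$.

For each $S\supset S_0$, the maps $R_{S,k}$ and $R_{S_0,k}$ agree at $a$ and $b$ for all large $k$. Hence $\Psi(\theta,a)(G)=0$ and $\Psi(\theta,b)(G)=t$. So the $\rho$-distance of these two characters is at least $t$, as required.

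*Different parts.* Let $\theta\ne\theta'$, and choose $I\subset\mathbb N$ belonging to the ultrafilter $\theta$ but not to $\theta'$. Apply Lemma 1 with $g_k=1$ for $k\in\bigcup_{i\in I}J_i$ and $g_k=0$ otherwise. The resulting $G$ has norm at most $1$, equals $1$ on $\Psi(\theta,B_Y)$, and vanishes on $\Psi(\theta',B_Y)$. So these sets lie in different parts.

Finally, $G$ is nonconstant, so $|G(0)|<1$. Then $d(\Psi(\theta,w),\delta_0)\ge d_{\mathbb D}(r,rG(0))$, which tends to $\infty$ as $r\uparrow1$. $\square$

## 4. Two geometric lemmas

Write $\langle w,v\rangle=\sum_j w_j\bar v_j$. For $E=\ell_p^N$, let $\Lambda_E$ be the unit sphere if $p=2$, and the set of standard basis vectors if $p=\infty$.

**Lemma 3.** *Let $E=\ell_p^N$. If $p=\infty$, assume that $X$ has no finite cotype. Given $x\in\Omega$ and $\xi>0$, there are a linear contraction $T:E\to X$ with $x+T(\overline B_E)\subset\Omega$, and functions $h_v\in\mathcal H$ for $v\in\Lambda_E$, such that*
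$$h_v(x)=1,\qquad |h_v(x+Tw)-(1-\langle w,v\rangle)|\le\xi\quad(w\in B_E).$$

*Proof.* For $y\in X$ put $\mu(y)=\inf\{t>0:\|x+y/t\|<1\}$. This function is sublinear, and
$$\|y\|/2\le\mu(y)\le\|y\|/(1-\|x\|).$$
Choose $\varepsilon\in(0,1)$ with $\varepsilon+\sqrt{2\varepsilon}\le\xi$. We first find a linear map $T$ such that
$$\mu(Tw)<1\quad(w\in\overline B_E),\qquad \mu(Tv)>1-\varepsilon\quad(v\in\Lambda_E). \tag{5}$$

*Case $p=2$.* We use Milman's concentration argument [MS]. By Dvoretzky's theorem [DJT, Chapter 19], for every $m$ there is a complex-linear $T_m:\ell_2^m\to X$ with $\|w\|\le\|T_mw\|\le2\|w\|$. The function $F=\mu\circ T_m$ is $L$-Lipschitz, where $L=2/(1-\|x\|)$ does not depend on $m$. Its median $\mu_0$ on the unit sphere is at least $\frac12$.

Put $\varepsilon'=\varepsilon/20$. By Lévy's inequality, the normalized measure of the part of the sphere where $|F-\mu_0|>\varepsilon'$ tends to $0$ as $m\to\infty$. Fix a finite $\varepsilon'/L$-net in the sphere of $E\subset\ell_2^m$. For large $m$, a random unitary $V$ maps the whole net outside that set with positive probability. For such $V$ we have $|F(Vw)-\mu_0|\le2\varepsilon'$ on the sphere of $E$. So $T=T_mV|_E/(\mu_0+3\varepsilon')$ satisfies (5).

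*Case $p=\infty$.* The formula $\|y\|'=\max_{|\zeta|=1}\mu(\zeta y)$ defines an equivalent complex norm on $X$. By the Maurey–Pisier theorem [DJT, Chapter 14], a space without finite cotype contains every $\ell_\infty^N$ almost isometrically. Hence there is $T$ with
$$(1-\varepsilon)\|w\|<\|Tw\|'<\|w\|\qquad(w\ne0).$$
Multiplying the vectors $Te_j$ by unimodular scalars preserves these inequalities, so we may arrange $\mu(Te_j)=\|Te_j\|'$. This gives (5).

*The functions $h_v$.* By (5), $x\pm Tw\in\Omega$ for $w\in\overline B_E$. In particular $\|T\|\le1$.

For $v\in\Lambda_E$, (5) also gives $\|x+Tv/(1-\varepsilon)\|>1$. Choose $\ell_0\in X^*$ of norm one with $\operatorname{Re}\ell_0(x+Tv/(1-\varepsilon))>1$, and put
$$\ell=\frac{\ell_0}{1-\operatorname{Re}\ell_0(x)},\qquad h_v(y)=1-\ell(y-x).$$
Then $h_v\in\mathcal H$ and $h_v(x)=1$.

The functional $\lambda=\ell\circ T$ has real part less than $1$ on $\overline B_E$, so $\|\lambda\|\le1$. Also $\operatorname{Re}\lambda(v)>1-\varepsilon$. In both $E^*=\ell_2^N$ and $E^*=\ell_1^N$, these two facts imply $\|\lambda-\langle\cdot,v\rangle\|\le\varepsilon+\sqrt{2\varepsilon}\le\xi$. $\square$

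The next lemma says that tangent half-spaces detect half of the distance in the Euclidean ball. In one dimension it is the known comparison between the triangular ratio metric and the hyperbolic metric (see [HKV]).

**Lemma 4.** *For $a,b$ in the open unit ball of $\ell_2^N$, there is a unit vector $v$ with*
$$d_\Pi(1-\langle a,v\rangle,\,1-\langle b,v\rangle)\ge\tfrac12d_{\ell_2}(a,b).$$

*Proof.* Assume $a\ne b$ and $\|a\|\ge\|b\|$. Write $a=c+\alpha e$ and $b=c+\beta e$, where $c\perp e$, $\|c\|^2+\|e\|^2=1$ and $|\beta|\le\alpha<1$. Put $v=c+e$ and $R=\sqrt{(1-\alpha^2)(1-|\beta|^2)}$.

By (1), the distance $\Delta=d_{\ell_2}(a,b)$ satisfies $\cosh\Delta=|1-\alpha\bar\beta|/R$ and $\sinh\Delta=|\alpha-\beta|/R$. Also $1-\langle c+\zeta e,v\rangle=\|e\|^2(1-\zeta)$. Thus
$$\tanh\frac\Delta2=\frac{|\alpha-\beta|}{|1-\alpha\bar\beta|+R},\qquad \tanh d_\Pi(1-\langle a,v\rangle,1-\langle b,v\rangle)=\frac{|\alpha-\beta|}{|2-\alpha-\bar\beta|}.$$
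To compare the denominators, write $2-\alpha-\bar\beta=(1-\alpha\bar\beta)+(1-\alpha)(1-\bar\beta)$. The last term has modulus at most $(1-\alpha)(1+|\beta|)$, which is at most $R$ because $|\beta|\le\alpha$. $\square$

## 5. Proof of Theorems A and B(i)

Take $p=2$ for Theorem A and $p=\infty$ for Theorem B(i). We construct charts satisfying the hypotheses of Proposition 2.

Let $Z\subset\Omega$ be a countable set witnessing that $\psi$ is accessible. Choose a sequence $(i_n,x_n)$ in $\mathbb N\times Z$ that takes every value infinitely often. At stage $n$ we build finitely many $n$-charts in an affine section through $x_n$.

### Models

For $0<t<1$, put $M_t(\zeta)=(t+\zeta)/(1+t\zeta)$.

If $p=2$, let $E_n=\ell_2(\{0,1\}^n)$, and let $V_n$ be a finite $1/n$-net in its unit sphere. For $u\in V_n$ put $v(u)=u$, and let $M_{u,t}$ be the following automorphism of the ball [R, §2.2]:
$$M_{u,t}(w)=\frac{(t+\langle w,u\rangle)u+\sqrt{1-t^2}\,(w-\langle w,u\rangle u)}{1+t\langle w,u\rangle}.$$

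If $p=\infty$, let $E_n=\ell_\infty(\{1,\dots,n\}\times\{0,1\}^n)$. Let $V_n$ consist of the indicator vectors of the $n$ blocks $\{j\}\times\{0,1\}^n$. If $u$ is the indicator of block $j$, let $v(u)$ be any basis vector in that block. For $w\in D_n$, let $M_{u,t}(w)$ have coordinate $M_t(w_\sigma)$ at $(j,\sigma)$ and vanish off the block.

In both cases put $\chi_{u,t}(w)=M_{u,t}(s_nw)$. Then:

* $\chi_{u,t}$ maps $D_n$ into a compact subset of $B_{E_n}$;
* $\chi_{u,t}\to u$ uniformly on $D_n$ as $t\to1$;
* for $u,u'\in V_n$, we have $\langle u',v(u)\rangle=1$ if and only if $u'=u$.

### Stage $n$

We construct one chart for each $u\in V_n$, and give these charts the next $|V_n|$ indices. Call this set of indices $I_n$, and put $\eta=\min_{k\in I_n}\eta_k<1$.

Choose $r<1$ such that $r\Omega$ contains the images of all charts from earlier stages, and $r\ge1-\varepsilon_k$ for all $k\in I_n$. Choose $m>0$ with
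$$m\le(1-r)/2,\qquad 2m\le|1-\langle u',v(u)\rangle|\quad(u\ne u'\text{ in }V_n).$$
Next fix $t$ so close to $1$ that
$$\|\chi_{u,t}(w)-u\|\le\min\Big(\frac{\eta m}2,\frac1{3n}\Big)\qquad(u\in V_n,\ w\in D_n) \tag{6}$$
and
$$\Big|\omega\Big(\frac{1-\zeta}{1+t\zeta}\Big)-\zeta\Big|\le\frac1{3n}\qquad(|\zeta|\le s_n). \tag{7}$$
Only now apply Lemma 3, to $E_n$ and $x_n$, with a tolerance $\xi\le\eta m/2$ that will be restricted further below. It gives $T_n$ and functions $h_v$. Define
$$\phi_{n,u}=x_n+T_n\circ\chi_{u,t}\qquad(u\in V_n).$$

*These maps are $n$-charts.* Their images are relatively compact in $\Omega$, and have diameter less than $1/n$ by (6).

Let $p=2$. The numbers $1-\langle\chi_{u,t}(w),v\rangle$, for $u\in V_n$, $w\in D_n$ and $\|v\|=1$, lie in a compact subset of $\Pi$ that does not depend on $\xi$. If $\xi$ is small, each of them is within $d_\Pi$-distance $1/(2n)$ of $h_v(\phi_{n,u}(w))$. Apply Lemma 4 to $\chi_{u,t}(a)$ and $\chi_{u,t}(b)$, whose distance is $d_{\ell_2}(s_na,s_nb)$. Together with (3), this gives the chart inequality.

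Let $p=\infty$, and let $u$ be the indicator of block $j$. Put $g_\sigma=\omega\big(h_{e_{(j,\sigma)}}/(1-t)\big)$, so that $\|g_\sigma\|\le1$. Since $1-M_t(\zeta)=(1-t)(1-\zeta)/(1+t\zeta)$, (7) gives
$$|g_\sigma(\phi_{n,u}(w))-s_nw_\sigma|\le\frac{2\xi}{1-t}+\frac1{3n}.$$
This bound is less than $1/n$ if $\xi$ is small.

*The images form a thin sequence.* By Lemma 3 and (6),
$$\big|h_{v(u)}(\phi_{n,u'}(w))-(1-\langle u',v(u)\rangle)\big|\le\eta m .$$
So $|h_{v(u)}|\le\eta m$ on the image of $\phi_{n,u}$, and $|h_{v(u)}|\ge m$ on the images of the other charts of stage $n$. By (2), also $|h_{v(u)}|\ge m$ on $r\Omega$. This proves (4) for all $k\in I_n$.

### The cluster condition

Put $J_i=\bigcup\{I_n:i_n=i\}$. Fix $i\in\mathbb N$, $x\in Z$, and finitely many continuous polynomials $Q$ on $X$. Each function $y\mapsto Q(x+y)-Q(x)$ on $X$ is a finite sum of continuous homogeneous polynomials of positive degree. List all of these as $P_1,\dots,P_q$. We claim that there are $u_n\in V_n$ with
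$$P_j(T_nu_n)\to0\qquad(1\le j\le q). \tag{8}$$

If $p=2$ and $2^n>q$, the $q$ complex homogeneous polynomials $P_j\circ T_n$ in $2^n$ variables have a common zero on the unit sphere. Take $u_n\in V_n$ within $1/n$ of it. Since $\|T_n\|\le1$ and the $P_j$ are Lipschitz on bounded sets, (8) follows.

If $p=\infty$, consider the polynomial $P_j(T_n\sum_{u}\zeta_uu)$ on the torus $\mathbb T^{V_n}$. It is bounded by $\|P_j\|$, and its coefficient of $\zeta_u^{\deg P_j}$ is $P_j(T_nu)$. By Parseval's identity, $\sum_{u\in V_n}|P_j(T_nu)|^2\le\|P_j\|^2$. So some $u_n\in V_n$ satisfies
$$\sum_j|P_j(T_nu_n)|^2\le\frac1n\sum_j\|P_j\|^2,$$
which proves (8).

By (6), $\|\phi_{n,u_n}(0)-x_n-T_nu_n\|\to0$. Hence $Q(\phi_{n,u_n}(0))\to Q(x)$ along the infinitely many $n$ with $(i_n,x_n)=(i,x)$, for each of the given polynomials $Q$.

Polynomials are dense in $A_u$, so $\delta_x$ is a cluster point of $(\delta_{\phi_k(0)})_{k\in J_i}$ in the spectrum of $A_u$. This holds for every $x\in Z$, and the set of cluster points is closed, so it contains $\psi$. Proposition 2 now proves Theorems A and B(i). $\square$

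## 6. Proof of Theorem B(ii)

Let $X$ be separable, and let $p=\infty$. The equivalent norms on $X$ form a complete metric space under the distance $\sup_{x\ne0}|\log(N(x)/N'(x))|$.

For $y\ne0$ and $n\ge1$, let $O(y,n)$ be the set of norms $N$ for which $(X,N)$ has an $X$-valued $n$-chart $\phi$ with
$$\sup_wN\big(\phi(w)-y/N(y)\big)<1/n .$$

*The set $O(y,n)$ is open.* The functions $g_\sigma$ are uniformly continuous on balls of radius less than $1$. So we may replace them by $g_\sigma(c\,\cdot)$, with $c<1$ close to $1$. These functions are defined and bounded by $1$ on the unit ball of every norm close enough to $N$. All the remaining inequalities are strict, so the same $\phi$ works for nearby norms.

*The set $O(y,n)$ is dense.* Fix $N$ and $\varepsilon>0$, and normalize $y$ so that $N(y)=1$. Let $\ell_0$ be a norm-one functional with $\ell_0(y)=1$.

Choose linearly independent vectors $y_\sigma\in\ker\ell_0$, for $\sigma\in\{0,1\}^n$. Choose functionals $\lambda_\sigma$ biorthogonal to them and vanishing at $y$. After rescaling, we may assume that each $\lambda_\sigma$ has norm at most $\varepsilon$. Put
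$$\ell_\sigma=(1+\varepsilon)\ell_0+\lambda_\sigma,\qquad N'=\max\big(N,\ \max_\sigma|\ell_\sigma|\big).$$
Then $N\le N'\le(1+2\varepsilon)N$. The point $y'=y/(1+\varepsilon)=y/N'(y)$ satisfies $N(y')<1$ and $\ell_\sigma(y')=1$ for all $\sigma$. Define
$$\phi(w)=y'+\sum_\sigma\big(M_t(s_nw_\sigma)-1\big)y_\sigma .$$
Then $\ell_\sigma(\phi(w))=M_t(s_nw_\sigma)$, and $\phi\to y'$ uniformly as $t\to1$. For $t$ near $1$, the map $\phi$ is therefore an $n$-chart for $N'$, with $g_\sigma=M_t^{-1}\circ\ell_\sigma$, and it shows that $N'\in O(y,n)$.

Intersect the sets $O(y,n)$ over all $n$ and all $y$ in a countable dense subset of $X\setminus\{0\}$. By Baire's theorem this is a dense $G_\delta$. Give $X$ any norm in it. Then every neighborhood of every unit vector contains the image of an $n$-chart, for all large $n$.

Partition $\mathbb N$ into infinite sets $J_1,J_2,\dots$. Choose unit vectors $y_k$ such that every unit vector is a norm cluster point of each sequence $(y_k)_{k\in J_i}$. Choose $\ell_k\in X^*$ with $\|\ell_k\|=\ell_k(y_k)=1$, and put $h_k=1-\ell_k$.

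Once the first $k-1$ charts are chosen, (2) gives a positive lower bound $m_k$ for $|h_k|$ on $L_k$. Choose an $n_k$-chart $\phi_k$, with $n_k\ge k$, whose image is within $\min(1/k,\eta_km_k)$ of $y_k$. Then (4) holds. Moreover, every $\delta_y$ with $y\in X$ and $\|y\|=1$ is a cluster point of each $(\delta_{\phi_k(0)})_{k\in J_i}$ in the spectrum of $A_u$.

It remains to see that the closure of these $\delta_y$ contains every accessible character. Given $x\in B_X$ and finitely many polynomials, the homogeneous polynomials $P_j$ of Section 5 have a common zero $e\ne0$. The given polynomials are then constant on the line $x+\mathbb Ce$, which meets the unit sphere. So the closure contains $\delta_x$ for every $x\in B_X$.

By the Davie–Gamelin theorem [DG], for every $x\in\Omega$ there is a net in $B_X$ along which every polynomial converges to its value at $x$. So the closure contains all accessible characters, and Proposition 2 applies. $\square$

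## 7. Proof of Theorem C

Let $X=c_0$. By [ADLM, Proposition 1.1], the part of $\delta_0$ contains every $\delta_z$ with $\|z\|<1$, and meets no fiber over the unit sphere. By [ADLM, Theorem 3.11], for $\|z\|<1$ the coordinatewise Möbius involution exchanging $z$ and $0$ induces a Gleason isometry of $\mathcal M$. This isometry carries $\mathcal M_z$ onto $\mathcal M_0$ and $\delta_z$ to $\delta_0$.

It therefore suffices to show that $d(\varphi,\delta_0)=\infty$ for every $\varphi\in\mathcal M_0\setminus\{\delta_0\}$.

Choose $f$ with $\|f\|\le1$, $f(0)=0$ and $a:=|\varphi(f)|>0$. For $I\subset\mathbb N$ put $f_I(x)=f(1_Ix)$. The difference $f_{(j-1,\infty)}-f_{(j,\infty)}$ vanishes where $x_j=0$. By the Schwarz lemma it belongs to $x_jH^\infty$, so $\varphi$ annihilates it. Hence
$$|\varphi(f_{(n,\infty)})|=a\qquad\text{for all }n. \tag{9}$$

For finite $I$, let $\mathcal R_I$ be the set of compactly supported probability measures $\nu$ on $\mathbb D^I$ such that $\int g\,d\nu=g(0)$ for all holomorphic polynomials $g$. The same identity then holds for all holomorphic $g$ on $\mathbb D^I$. Fix $\varepsilon>0$.

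**Step 1.** *There is $n\geq 1$ such that $\int|f_I|^2d\nu\le\varepsilon$ for all finite $I\subset(n,\infty)$ and all $\nu\in\mathcal R_I$.*

Otherwise there are disjoint finite sets $I_1,I_2,\dots$ and measures $\nu_k\in\mathcal R_{I_k}$ with $\int|f_{I_k}|^2d\nu_k>\varepsilon$. Consider the product measure $\nu_1\times\dots\times\nu_L$. The conditional expectation of $f_{I_1\cup\dots\cup I_L}$, given the variables in $I_k$, is $f_{I_k}$. The functions $f_{I_k}$ are independent and have mean zero, so they are orthogonal. Bessel's inequality gives $L\varepsilon\le\|f\|^2\le1$ for every $L$, a contradiction.

**Step 2.** *Pluriharmonic majorants.* We use the Hahn–Banach duality familiar from Lumer's Hardy spaces [R, §7.4].

Let $m>n$, $I=(n,m]$, $r=1-1/m$ and $K=r\overline{\mathbb D}^{\,I}$. For $u\in C_{\mathbb R}(K)$ put
$$S(u)=\inf\{\operatorname{Re}g(0):\ g\text{ a holomorphic polynomial},\ \operatorname{Re}g\ge u\text{ on }K\}.$$
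This functional is sublinear, and $u(0)\le S(u)\le\max u$. Choose a linear functional $\nu\le S$ with $\nu(|f_I|^2)=S(|f_I|^2)$.

Since $\nu(u)\le\max u$ for all $u$, the functional $\nu$ is a probability measure. Since $\nu(\pm\operatorname{Re}g)\le\pm\operatorname{Re}g(0)$ for all polynomials $g$, it belongs to $\mathcal R_I$. By Step 1, $S(|f_I|^2)\le\varepsilon$. So there is a polynomial $g$ with
$$\operatorname{Re}g\ge|f_I|^2\ \text{ on }K,\qquad 0\le g(0)\le2\varepsilon .$$

**Step 3.** *A separating function.* For $x\in B_{c_0}$ put $F_m(x)=\exp\big(-g(rx|_I)/\sqrt\varepsilon\big)$. Then $\|F_m\|\le1$, $F_m(0)\ge e^{-2\sqrt\varepsilon}$, and
$$|f_I(rx)F_m(x)|\le\sup_{s\ge0}s\,e^{-s^2/\sqrt\varepsilon}\le\varepsilon^{1/4}.$$
Let $F\in H^\infty$ be the pointwise limit of $(F_m)$ on $B_{c_0}$ along a free ultrafilter. For $x\in c_0$, we have $r1_Ix\to1_{(n,\infty)}x$ in norm as $m\to\infty$. Therefore $\|f_{(n,\infty)}F\|\le\varepsilon^{1/4}$. With (9), this gives
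$$\|F\|\le1,\qquad F(0)\ge e^{-2\sqrt\varepsilon},\qquad|\varphi(F)|\le\varepsilon^{1/4}/a .$$
Letting $\varepsilon\to0$ shows that $d(\varphi,\delta_0)=\infty$. $\square$

## 8. Sharpness and remaining questions

**Proposition 5.** *Let $X$ be separable.*

*(a) Every fiber $\mathcal M_z$ meets exactly $2^{\mathfrak c}$ Gleason parts.*

*(b) Let $p\in\{2,\infty\}$. If $\Phi:B_{\ell_p(\Gamma)}\to\mathcal M$ is analytic and $\|\Phi(w)-\Phi(0)\|\ge\kappa\|w\|$ for some $\kappa>0$ and all $w$, then $|\Gamma|\le\mathfrak c$.*

*Proof.* Since $B_X$ is separable, $|H^\infty|=\mathfrak c$, and so $|\mathcal M|\le2^{\mathfrak c}$. With Theorem A this proves (a).

For (b), the derivative at $0$ of $w\mapsto\Phi(w)(f)$ is a bounded functional on $\ell_p(\Gamma)$. It is therefore nonzero on only countably many $e_\gamma$. If $|\Gamma|>\mathfrak c$, some $e_\gamma$ is annihilated by these derivatives for all $f\in H^\infty$. The Schwarz lemma then gives $\|\Phi(te_\gamma)-\Phi(0)\|\le2t^2$, a contradiction for small $t>0$. $\square$

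The maps $\Psi(\theta,\cdot)$ constructed above are pointwise limits of holomorphic maps into $\Omega$. No construction of this type can answer the second question of [CGJ] positively for the Euclidean norm.

**Proposition 6.** *Let $X$ be a Hilbert space. Let $\Phi:B_{\ell_\infty}\to\mathcal M$ be the pointwise limit of a net $w\mapsto\delta_{\phi_\alpha(w)}$, where the maps $\phi_\alpha:B_{\ell_\infty}\to B_X$ are holomorphic. Then*
$$\sum_j\rho(\Phi(e_j/2),\Phi(0))^2\le\tfrac13 .$$
*In particular, $\Phi$ has no uniformly continuous inverse.*

*Proof.* Compose $\phi_\alpha$ with an automorphism of $B_X$ to obtain $\chi_\alpha$ with $\chi_\alpha(0)=0$. Then $\rho(\delta_{\phi_\alpha(w)},\delta_{\phi_\alpha(0)})=\|\chi_\alpha(w)\|$.

Write $\chi_\alpha(\zeta e_j)=\sum_{m\ge1}c_{jm}\zeta^m$. Parseval's identity on finite polydiscs gives $\sum_{j,m}\|c_{jm}\|^2\le1$. By the Cauchy–Schwarz inequality, $\sum_j\|\chi_\alpha(e_j/2)\|^2\le\frac13$. The inequality passes to the limit because $\rho$ is lower semicontinuous on $\mathcal M\times\mathcal M$. $\square$

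Two questions remain open here: the $\ell_2$ question of [CGJ] for arbitrary analytic maps, and whether the constant $\frac12$ in Theorem A can always be replaced by $1$.
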